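\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[prop]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\perm}{\operatorname{perm}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\vp}{\mathrm{VP}}
\newcommand{\vnp}{\mathrm{VNP}}
\newcommand{\vpbar}{\overline{\vp}}
\newcommand{\vnpbar}{\overline{\vnp}}
\newcommand{\svp}{\textrm{Stable-}\vp}
\newcommand{\nvp}{\textrm{Newton-}\vp}

\begin{document}
\title{A boundary of VP outside VNP, over a factorial ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

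\begin{abstract}
It is open whether a limit of small arithmetic circuits has a small circuit, or even a small exponential sum. We show that both statements fail when the constants come from a suitable Noetherian unique factorization domain. Over this ring there is a multilinear polynomial in $2n$ variables that is a limit of circuits of size $O(n)$, although every circuit or exponential sum computing it has size at least $2^{n-1}$. Thus $\overline{\mathrm{VP}}\not\subseteq\mathrm{VNP}$ over this ring. The result is unconditional and holds in every characteristic. It does not settle the corresponding questions over a field.

Over algebraically closed fields we prove two results on the degenerations introduced by Grochow, Mulmuley and Qiao. First, VP is closed under stable degenerations if and only if it is closed under Newton degenerations. Second, the Kempf subgroup of a family in VP can have exponential degree, which answers one of their questions.
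\end{abstract}

\section{Introduction}

Geometric complexity theory \cite{MS} replaces Valiant's class $\vp$ \cite{Val} by its closure $\vpbar$, the class of limits of polynomial-size circuits of polynomial degree. Mulmuley \cite{Mul} conjectured that $\vpbar\ne\vp$. It is also unknown whether $\vpbar\subseteq\vnp$. To study these problems, Grochow, Mulmuley and Qiao \cite{GMQ} introduced the intermediate classes
\[
\vp\subseteq\svp\subseteq\nvp\subseteq\vp^*\subseteq\vpbar
\]
of stable, Newton, and p-definable degenerations, and asked which inclusions are strict.

Limits are known to add no superpolynomial power when the degeneration has polynomial degree \cite{Bini}, or when the model is the noncommutative branching program \cite{Nis}. Over finite fields, limits whose constants are themselves given by small circuits lie in $\vnp$ \cite{BDS}. Limits do add a great deal to some restricted models, such as branching programs of width two \cite{BIZ} and depth-three circuits of top fan-in two \cite{Kum20}. For determinantal complexity, a gap of $n$ against $2n-1$ was recently obtained in \cite{She}. See \cite{DL} for a survey.

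The classes $\vp$, $\vnp$ and their closures are defined over every commutative ring. The goal of this article is to show that, in this generality, limits add exponential power to unrestricted circuits.

\subsection{Degenerations over rings}

Throughout, $\F$ is an algebraically closed field of any characteristic.

\begin{theorem}\label{tmain}
There are a Noetherian unique factorization domain $R\supseteq\F$ and multilinear polynomials $f_n$ over $R$, of degree $n$ in $2n$ variables ($n\ge2$), with the following properties.

\noindent (a) The family $\{f_n\}$ is a one-parameter degeneration, of degree $2^{O(n)}$, of a family with circuits of size $O(n)$.

\noindent (b) No $\F$-subalgebra of $R$ generated by fewer than $2^{n-1}$ elements contains all the coefficients of $f_n$.

\noindent Hence, over $R$, we have $\vpbar\not\subseteq\vnp$ and $\vp^*\ne\vpbar$. In particular, $\vp\ne\vpbar$ and $\vnp\ne\vnpbar$.
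\end{theorem}

The polynomial $f_n$ has $2^n$ terms, so (b) is optimal within a factor of two. The family being degenerated is a sum of three branching programs of width two. The ring is built from invariants of products of copies of $\SL_2$.

The proof of (b) shows that a small set of constants would express a certain form as a short sum of products. We exclude this by computing the singular locus of the form. That last step is the standard bound on strength from \cite{Sch,AH}, which was used for branching programs in \cite{Kum19}.

Newton degenerations introduce no new constants, so they need a different argument.

\begin{theorem}\label{tnewton}
There is a reduced $\F$-algebra over which $\nvp\neq\vp$, unless the permanent belongs to $\vpbar$ over $\F$.
\end{theorem}

The exception is the one that the conjecture of \cite{MS} excludes in characteristic different from two.

\subsection{On rings vs.\ fields}\label{sfields}

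These theorems fall short of Mulmuley's conjecture, which concerns fields. Over the fraction field of $R$, the polynomial $f_n$ has a circuit of size $O(n)$.

Over $\F$ itself, the proof rules out a uniform algebraic way of removing limits. It gives a factorial affine variety $X_n$ and a family of approximate circuits of size $O(n)$ depending polynomially on a point of $X_n$. The limit at each point has an exact circuit of size $O(n)$. But exact circuits that depend polynomially on the point must have size at least $2^{n-1}$. This remains true if they are only required on a formal neighbourhood of the origin of $X_n$.

\subsection{On stable vs.\ Newton degenerations}

The remaining result is over $\F$.

\begin{theorem}\label{tstable}
(a) Every family in $\nvp$ is a linear projection of a family in $\svp$. Hence $\svp=\vp$ if and only if $\nvp=\vp$.

\noindent (b) For $n\ge2$ there is a polynomial $h_n$ in $2n+1$ variables, of degree $O(n)$ and with $O(n)$ terms, such that every one-parameter subgroup driving $h_n$ into a closed orbit has a weight of absolute value at least $2^{n-1}$.
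\end{theorem}

Part (a) shows that two of the four questions on these classes in \cite[Section 4]{GMQ} are equivalent. Part (b) answers affirmatively the question in \cite[Section 4.1]{GMQ} on the degree of Kempf's subgroup \cite{Kem}. Such a lower bound was proposed there as evidence for $\svp\ne\vp$. The limit in (b) has only $O(n)$ terms, so large degree alone does not indicate hardness. Forcing exponential weights by repeated doubling is a familiar device; see \cite{FR} for related lower bounds in invariant theory.

\subsection{Organization}

Section~\ref{sprelim} contains the preliminaries. Section~\ref{sconstruct} constructs the degeneration and its ring of coefficients. Theorems~\ref{tmain}, \ref{tnewton} and \ref{tstable} are proved in Sections~\ref{smain}, \ref{snewton} and \ref{sstable}.

\section{Preliminaries}\label{sprelim}

Let $[n]=\{1,\dots,n\}$. For a polynomial $g$, let $\supp g$ be the set of exponent vectors of its nonzero terms. All families have polynomially bounded degree and number of variables.

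Let $R$ be a commutative $\F$-algebra. A circuit over $R$ has gates $+$ and $\times$ of fan-in two. Its inputs are variables and arbitrary elements of $R$, and its size is its number of nodes. The class $\vp$ consists of the families with circuits of polynomial size. The class $\vnp$ consists of the families $\sum_{e\in\{0,1\}^{m}}g_n(x,e)$ with $\{g_n\}\in\vp$.

We call $f$ a \emph{one-parameter degeneration} of $g$ if substituting affine forms over $R[t,t^{-1}]$ for the variables of $g$ gives $f+th$, where $h$ has coefficients in $R[t]$. Its \emph{degree} is the largest absolute value of an exponent of $t$ in the substitution. Over $R$, we let $\vpbar$ and $\vnpbar$ consist of the degenerations of degree $2^{\mathrm{poly}(n)}$ of families in $\vp$ and $\vnp$. Over $\F$ this gives the usual closure \cite{Bur}. A more permissive definition would only enlarge the closure, and Theorem~\ref{tmain} would still hold.

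The following notions are from \cite{GMQ}. A degeneration is \emph{p-definable} if a circuit of polynomial size computes each coefficient of the substitution from its indices, written in binary. Such degenerations of $\vp$ form $\vp^*$. A \emph{Newton degeneration} of $g$ is the sum of its terms on a face of the convex hull of $\supp g$. The class $\nvp$ consists of the linear projections of Newton degenerations of $\vp$. For $g\in\F[x_1,\dots,x_m]$, a \emph{stable degeneration} is a point of the unique closed $\SL_m$-orbit in the closure of the orbit of $g$. The class $\svp$ consists of $\vp$ and its stable degenerations.

We use four standard facts. Here UFD stands for unique factorization domain.
\begin{enumerate}
\item[(F1)] Let $B$ be the quotient of a polynomial ring over $\F$ by a regular sequence of forms. If the singular locus of $\operatorname{Spec}B$ has codimension at least $4$, then $B$ is a UFD. This is Grothendieck's theorem \cite[XI, 3.14]{SGA}, together with the fact that a normal positively graded domain has the same class group as its localization at the origin \cite[\S10]{Fos}.
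\item[(F2)] The invariants of a reductive group acting rationally on a finitely generated $\F$-algebra form a finitely generated algebra \cite{MFK}.
\item[(F3)] A ring is Noetherian if its localizations at maximal ideals are Noetherian and each nonzero element lies in only finitely many maximal ideals \cite[Chapter 7, Exercise 9]{AM}.
\item[(F4)] Each point in the closure of the $\SL_m$-orbit of $h$ equals $\lim_{t\to0}h(\sigma x)$ for some $\sigma\in\SL_m(\F((t)))$. This is the valuative description of orbit closures \cite{MFK}.
\end{enumerate}

\section{A degeneration with invariant coefficients}\label{sconstruct}

Fix $n\ge2$, and put
\[
K=72^n,\qquad D=2n-2 .
\]

\subsection{The ring}

For $a\in[3]$ and $l\in[n-1]$, let
\[
A_{a,l}(t)=\sum_{j=0}^{K}A_{a,l,j}\,t^j ,
\]
where the $A_{a,l,j}$ are $2\times2$ matrices of independent variables. Define forms $c_k$ of degree $D$ by
\[
c(t)=\sum_{a=1}^3\ \prod_{l=1}^{n-1}\det A_{a,l}(t)=\sum_k c_k t^k .
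\]
Let
\[
S=\F[A]/(c_0,\dots,c_{K-1}),
\]
and let $\nu$ be the image of $c_K$ in $S$.

For $l\in[n]$ and $i\in\{0,1\}$, let $M_{l,i}$ be a matrix of new variables. Its format is $1\times2$ if $l=1$, it is $2\times1$ if $l=n$, and it is $2\times2$ otherwise. Put $B_n=S[M]$. The group $G_n=\SL_2^{\,n-1}$ acts by
\[
A_{a,l,j}\mapsto \sigma_lA_{a,l,j},\qquad M_{l,i}\mapsto \sigma_{l-1}M_{l,i}\sigma_l^{-1},\qquad \sigma_0=\sigma_n=1 .
\]
This action fixes each $c_k$, so it is defined on $B_n$. Let
\[
R_n=B_n^{G_n}.
\]

\begin{lemma}\label{lci}
The forms $c_0,\dots,c_{K-1}$ are a regular sequence, and the singular locus of $\operatorname{Spec}S$ has codimension at least $4$.
\end{lemma}

The scheme $\operatorname{Spec}S$ is a jet scheme of a hypersurface, times an affine space. The general theory of such schemes is in \cite{Mus}, but here a direct argument suffices.

\begin{proof}
Let $V_a$ be the affine space of the variables $A_{a,l,j}$ with first index $a$. Let $\Phi:V_1\to\F^K$ list the coefficients of $t^0,\dots,t^{K-1}$ in $\prod_l\det A_{1,l}(t)$.

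On the subspace of diagonal matrices, this product is $u_1(t)\cdots u_D(t)$ for $D$ independent polynomials $u_i$. It is divisible by $t^K$ exactly when $t^{k_i}$ divides $u_i$ for some $k_1+\dots+k_D=K$. These conditions define finitely many linear subspaces of codimension $K$. Every component of the cone $\Phi^{-1}(0)$ contains the origin, so this cone also has codimension $K$.

The coordinates of $\Phi$ are forms. Hence the points at infinity of any fibre lie in the projectivization of $\Phi^{-1}(0)$, and every fibre has dimension at most $\dim V_1-K$. Let $X\subseteq V_1\times V_2\times V_3$ be the zero set of $c_0,\dots,c_{K-1}$. The fibres of $X\to V_2\times V_3$ are fibres of $\Phi$. So, for every closed $Y\subseteq V_2\times V_3$,
\begin{equation}\label{edim}
\dim\bigl(X\cap(V_1\times Y)\bigr)\le\dim V_1-K+\dim Y .
\end{equation}
Taking $Y=V_2\times V_3$ proves the first assertion.

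Let $\xi(t)=\sum_j\xi_jt^j$ be an entry of some $A_{a,l}(t)$. The matrix $(\partial c_k/\partial\xi_j)_{0\le k,j<K}$ is triangular, and each diagonal entry equals $\partial c_0/\partial\xi_0$. Thus all partial derivatives of $c_0$ vanish at a singular point. For each $a$, this forces one of the matrices $A_{a,l,0}$ to be zero, or two of them to be singular. That condition defines a subset $Y_a\subseteq V_a$ of codimension at least $2$. Now apply (\ref{edim}) to $Y=Y_2\times Y_3$.
\end{proof}

\begin{lemma}\label{lufd}
For each $N\ge2$, the ring $R_2\otimes_\F\cdots\otimes_\F R_N$ is a finitely generated UFD.
\end{lemma}

\begin{proof}
By Lemma~\ref{lci} and (F1), the graded ring $B=B_2\otimes\cdots\otimes B_N$ is a UFD. Its units are the nonzero scalars. The ring in question is $B^G$ for $G=G_2\times\cdots\times G_N$, so it is finitely generated by (F2).

The group $G$ permutes, up to scalars, the prime factors of a nonzero invariant. Since $G$ is connected, it fixes each factor up to a scalar. Since $G$ has no nontrivial characters, each factor is invariant. Hence $B^G$ is a UFD.
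\end{proof}

\subsection{The degeneration}

Let $x_{l,i}$, for $l\in[n]$ and $i\in\{0,1\}$, be the input variables. For $e\in\{0,1\}^n$, put $P_e=M_{1,e_1}\cdots M_{n,e_n}$. Both $P_e$ and $\nu$ are invariant. Define
\begin{equation}\label{ef}
f_n=\sum_{e\in\{0,1\}^n}\nu P_e\,x_{1,e_1}\cdots x_{n,e_n}\ \in R_n[x].
\end{equation}
Let $g_n=\sum_{a=1}^3Y_{a,1}\cdots Y_{a,n}$, where $Y_{a,l}$ is a matrix of variables with the same format as $M_{l,0}$. It has a circuit of size $O(n)$.

\begin{prop}\label{pupper}
Over $R_n$, the polynomial $f_n$ is a one-parameter degeneration of $g_n$ of degree at most $2K$.
\end{prop}

\begin{proof}
Write $\adj$ for the adjugate, and set
\[
N_{a,l,i}(t)=\adj\bigl(A_{a,l-1}(t)\bigr)\,M_{l,i}\,A_{a,l}(t),
\]
omitting the first factor if $l=1$ and the last factor if $l=n$. For $\sigma\in\SL_2$ we have $\adj(\sigma A)=\adj(A)\sigma^{-1}$. Hence the entries of $N_{a,l,i}(t)$ lie in $R_n[t]$. They have degree at most $2K$ in $t$.

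Substitute $Y_{a,l}=x_{l,0}N_{a,l,0}(t)+x_{l,1}N_{a,l,1}(t)$. Since $A\adj(A)=\det(A)\cdot\mathrm{Id}$, this turns $g_n$ into
\[
c(t)\sum_eP_e\,x_{1,e_1}\cdots x_{n,e_n}.
\]
In $S[t]$ we have $c(t)\equiv\nu t^K\pmod{t^{K+1}}$. Multiplying each $Y_{a,1}$ by $t^{-K}$ gives the claim.
\end{proof}

The same computation justifies the upper bounds in Section~\ref{sfields}. The product for $a=1$ at $t=0$ equals $f_n$, up to a scalar in the fraction field of $R_n$. At an $\F$-point of $X_n=\operatorname{Spec}R_n$, a lift to $\operatorname{Spec}B_n$ writes $f_n$ as a scalar times a product of $n$ matrices of size at most $2\times 2$.

\section{$\vpbar\not\subseteq\vnp$ over a factorial ring}\label{smain}

For an algebraically closed field $L\supseteq\F$, let $\widehat R_{n,L}$ be the completion of the graded ring $R_n\otimes_\F L$. Its elements are the formal sums of homogeneous elements.

\begin{proof}[Proof of Theorem~\ref{tmain}]
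We combine the rings $R_n$ by Nagata's localization construction \cite[Appendix, Example 1]{Nag}, and then apply Proposition~\ref{plower} below.

Let $R_{\le N}=R_2\otimes\cdots\otimes R_N$ and $R_\infty=\bigcup_NR_{\le N}$. Grading by degree in the last factor makes $R_{\le N}$ the degree-zero part of the graded domain $R_{\le N+1}$. So all factors in $R_\infty$ of a nonzero element of $R_{\le N}$ lie in $R_{\le N}$. By Lemma~\ref{lufd}, $R_\infty$ is a UFD.

Let $\mathfrak p_n\subseteq R_\infty$ be the prime ideal generated by the forms of positive degree in $R_n$. Note that $\mathfrak p_n\cap R_{\le N}=0$ for $n>N$. Let $R$ be obtained from $R_\infty$ by inverting all elements outside $\bigcup_n\mathfrak p_n$. It is again a UFD.

We claim that an ideal $\mathfrak a$ of $R_\infty$ lying in no $\mathfrak p_n$ contains an inverted element. A nonzero element of $\mathfrak a$ lies in only finitely many $\mathfrak p_n$. Hence $\mathfrak a$ contains a finite-dimensional $\F$-space $V$ lying in no $\mathfrak p_n$. The subspaces $V\cap\mathfrak p_n$ are proper, and all but finitely many are zero. Since $\F$ is infinite, they do not cover $V$. This proves the claim.

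It follows that the maximal ideals of $R$ are the ideals $\mathfrak p_nR$. Let $L_n$ be the fraction field of $\bigotimes_{m\ne n}R_m$. The local ring at $\mathfrak p_nR$ is a localization of $R_n\otimes L_n$, so it is Noetherian. By (F3), $R$ is Noetherian.

Part (a) is Proposition~\ref{pupper}. For (b), let $L$ be an algebraic closure of $L_n$. Under the map $R_\infty\to R_n\otimes L$, an element outside $\mathfrak p_n$ acquires a nonzero constant term. It is therefore a unit in the completion. So there is an $R_n$-algebra homomorphism $R\to\widehat R_{n,L}$, and (b) follows from Proposition~\ref{plower}.

Finally, consider a family in $\vnp$ or $\vp^*$. The coefficients of its $n$-th member lie in the $\F$-algebra generated by the constants of the circuits that define it. There are only polynomially many such constants. So $\{f_n\}$ belongs to neither class.
\end{proof}

\begin{prop}\label{plower}
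Suppose that $\gamma_1,\dots,\gamma_s\in\widehat R_{n,L}$ generate an $L$-algebra containing $\nu P_e$ for all $e\in\{0,1\}^n$. Then $s\ge2^{n-1}$.
\end{prop}

The proof uses two lemmas. Extend scalars to $L$ throughout.

The ring $B_n$ is graded by the total degree in the variables $A$, together with the degrees in each of the $n$ groups of variables $\{M_{l,0},M_{l,1}\}$. The action preserves this grading, so $R_n$ inherits it. For $I\subseteq[n]$, say that an element has \emph{type $(\delta,I)$} if it has degree $\delta$ in $A$, degree $1$ in the groups $l\in I$, and degree $0$ in the other groups. Thus $\nu P_e$ has type $(D,[n])$.

\begin{lemma}\label{lpath}
If $\emptyset\ne I\ne[n]$, then every invariant of type $(0,I)$ is zero.
\end{lemma}

\begin{proof}
There is an $l\in[n-1]$ such that exactly one of $l$ and $l+1$ lies in $I$. Under the $l$-th factor of $G_n$, the elements of type $(0,I)$ form a direct sum of copies of the standard representation of $\SL_2$ or of its dual. Such a sum has no nonzero invariant.
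\end{proof}

\begin{lemma}\label{lstrength}
If $\mathfrak b\subseteq S$ is an ideal generated by $r$ forms of positive degree and $\nu\in\mathfrak b^2$, then $r\ge(K+1)/(D-1)$.
\end{lemma}

\begin{proof}
Lift the generators to forms $b_1,\dots,b_r\in L[A]$. All the $c_k$ have degree $D$. So there are scalars $\lambda_k$, with $\lambda_K=1$, such that
\[
h=\sum_{k=0}^K\lambda_kc_k\in(b_1,\dots,b_r)^2 .
\]
Let $\lambda$ be the linear functional on $L[t]/(t^{K+1})$ given by $\lambda(t^k)=\lambda_k$. Every nonzero ideal of this ring contains $t^K$, so $\lambda$ vanishes on no nonzero ideal.

Restrict to the linear subspace $E$ on which
\[
A_{2,l}=A_{3,l}=0\ \text{ for all } l,\qquad A_{1,1}=\diag(v,u),\qquad A_{1,l}=\diag(u,u)\ \text{ for } l\ge2 .
\]
Here $u=\sum_{j=0}^Ku_jt^j$ and $v=\sum_{j=0}^Kv_jt^j$ are arbitrary. On $E$ we have $h=\lambda(vu^{D-1})$.

Let $Z\subseteq E$ be the common zero set of the $b_i$. It contains the origin, so its codimension is at most $r$. Since $h\in(b_1,\dots,b_r)^2$, every derivative
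\[
\partial h/\partial v_j=\lambda(t^ju^{D-1}),\qquad 0\le j\le K,
\]
vanishes on $Z$. Hence $t^{K+1}$ divides $u^{D-1}$ at every point of $Z$. This forces $u_j=0$ for all $j<(K+1)/(D-1)$. So the codimension of $Z$ is at least $(K+1)/(D-1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{plower}]
Suppose that $2s<2^n$. Let $W\subseteq L[M]$ be the space of polynomials of degree $1$ in each of the $n$ groups. The elements of $B_n$ of type $(D,[n])$ form the space $S_D\otimes W$. From the homogeneous components of the $\gamma_i$ we define three objects.
\begin{itemize}
\item Let $H\subseteq S_D\otimes W$ be the span of the components of type $(D,[n])$. Then $\dim H\le s$.
\item Let $U\subseteq W$ be the span of the components of type $(0,[n])$. Then $\dim U\le s$.
\item Expand each component of type $(\delta,I)$, for $1\le\delta\le D-1$ and $I\subseteq[n]$, in monomials of the variables $M$. Let $\mathfrak b\subseteq S$ be the ideal generated by all the coefficients.
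\end{itemize}
Each group has at most $8$ variables, so there are at most $9^n$ monomials of degree at most $1$ in each group. Hence $\mathfrak b$ is generated by at most $s(D-1)9^n$ forms of positive degree.

Put $J=S_D\otimes U+(\mathfrak b^2)_D\otimes W$. We claim that
\begin{equation}\label{econtain}
\nu P_e\in H+J\qquad\text{for all }e .
\end{equation}
Write $\nu P_e$ as a polynomial in the $\gamma_i$, and take the component of type $(D,[n])$. This expresses $\nu P_e$ as a linear combination of products of nonconstant homogeneous components of the $\gamma_i$, each product being of type $(D,[n])$. Every such product has a factor of positive degree in $A$. There are three cases.
\begin{enumerate}
\item At least two factors have positive degree in $A$. Each of them then has degree at most $D-1$ in $A$, so the product lies in $(\mathfrak b^2)_D\otimes W$.
\item The product has a single factor. Then it lies in $H$.
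\item Exactly one factor has positive degree in $A$, and there are other factors. The other factors are invariants, so by Lemma~\ref{lpath} each is zero or of type $(0,[n])$. A nonzero product therefore has exactly two factors, of types $(D,\emptyset)$ and $(0,[n])$. It lies in $S_D\otimes U$.
\end{enumerate}
This proves (\ref{econtain}).

The $2^n$ polynomials $P_e$ are nonzero and have no monomials in common, so they are linearly independent. Their span thus contains a subspace $\Lambda$ with $\Lambda\cap U=0$ and $\dim\Lambda\ge2^n-s>s$. By (\ref{econtain}), multiplication by $\nu$ maps $\Lambda$ into $(H+J)/J$, which has dimension at most $s$. Hence $\nu w\in J$ for some nonzero $w\in\Lambda$.

Since $w\notin U$, there is a linear functional $\varphi$ on $W$ with $\varphi(U)=0$ and $\varphi(w)=1$. Applying $1\otimes\varphi$ to $\nu w\in J$ gives $\nu\in\mathfrak b^2$. Lemma~\ref{lstrength} now yields
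\[
K+1\le s(D-1)^2\,9^n<2^n\cdot4n^2\cdot9^n\le72^n=K ,
\]
where we used $4n^2\le4^n$. This is a contradiction.
\end{proof}

The argument depends on the singularity of $X_n$ at the origin. This leaves a problem between Theorem~\ref{tmain} and Mulmuley's conjecture.

\begin{question}
Is $\vp\ne\vpbar$ over some regular ring, or over the polynomial ring $\F[z_1,z_2,\dots]$?
\end{question}

\section{Newton degenerations over a reduced ring}\label{snewton}

The permanent occurs as a middle coefficient of a weighted product of linear forms; see \cite[Section 3.2]{GMQ} and \cite{Bur}. We use the same weights, over a ring in which all the lower coefficients vanish.

\begin{proof}[Proof of Theorem~\ref{tnewton}]
For each $n$, take a separate $n\times n$ matrix $(z_{ij})$ of variables. For a map $\pi:[n]\to[n]$, put
\[
z^\pi=\prod_jz_{\pi(j),j},\qquad \wt(\pi)=\sum_j(n+1)^{\pi(j)},\qquad b=\sum_{i=1}^n(n+1)^i .
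\]
By uniqueness of expansions in base $n+1$, we have $\wt(\pi)=b$ exactly when $\pi$ is a permutation. Let $I_n$ be the ideal generated by the $z^\pi$ with $\wt(\pi)<b$. Let $R'$ be the polynomial ring in all these variables modulo all the $I_n$. It is reduced, because the generators are squarefree monomials.

Over $R'$, the polynomial
\[
\prod_{j=1}^n\sum_{i=1}^nz_{ij}x_{ij}=\sum_{\wt(\pi)\ge b}z^\pi x^\pi
\]
has a circuit of size $O(n^2)$. Its Newton degeneration to the face of least weight is $\perm(z_{ij}x_{ij})$.

Suppose this degeneration has a circuit of size $s$ over $R'$. Set the variables belonging to other values of $n$ to zero, and lift the constants to $\F[z]$. The lifted circuit computes $\perm(z_{ij}x_{ij})+u$, where $u$ has coefficients in $I_n$.

Substitute $z_{ij}=\theta\,t^{-(n+1)^i}$. Arithmetic modulo $\theta^{n+1}$ gives a circuit of size $O(n^2s)$ over $\F[t,t^{-1}]$ for the coefficient of $\theta^n$. The degree-$n$ part of $I_n$ is spanned by the $z^\pi$ with $\wt(\pi)<b$. So $t^b$ times this coefficient equals $\perm(x)+O(t)$. If $s$ is polynomially bounded, the permanent therefore lies in $\vpbar$ over $\F$.
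\end{proof}

\section{Stable degenerations over a field}\label{sstable}

The orbit of the monomial $x_1\cdots x_m$ is classically known to be closed. Adding this monomial to a polynomial reduces all of its $\SL_m$-degenerations to diagonal ones.

Call $w\in\Z^m$ \emph{admissible} for $h\in\F[x_1,\dots,x_m]$ if $\sum_iw_i=0$ and $\langle w,e\rangle\ge0$ for all $e\in\supp h$. In that case let $h_w$ be the sum of the terms of $h$ with $\langle w,e\rangle=0$. It is the limit of $h(t^{w_1}x_1,\dots,t^{w_m}x_m)$, so it lies in the closure of the orbit of $h$.

\begin{lemma}\label{ldiag}
Suppose that the homogeneous part of $h$ of degree $m$ is $x_1\cdots x_m$. Let $\sigma\in\SL_m(\F((t)))$ be such that $\lim_{t\to0}h(\sigma x)$ exists. Then $\sigma=\diag(t^{w_1},\dots,t^{w_m})\rho$, where $w$ is admissible for $h$ and $\rho\in\SL_m(\F[[t]])$. The limit equals $h_w(\rho(0)x)$.
\end{lemma}

\begin{proof}
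Write the $i$-th row of $\sigma$ as $t^{w_i}\rho_i$, where $\rho_i$ has entries in $\F[[t]]$ and is nonzero modulo $t$. The degree-$m$ part of $h(\sigma x)$ has order exactly $\sum_iw_i$ in $t$, so $\sum_iw_i\ge0$. Since $1=t^{\sum_iw_i}\det\rho$, we get $\sum_iw_i=0$ and $\det\rho=1$.

As $\rho$ is invertible over $\F[[t]]$, the polynomial $h(t^{w_1}x_1,\dots,t^{w_m}x_m)$ also has a limit. So $w$ is admissible, and the formula for the limit follows.
\end{proof}

Let $m>d\ge2$. For a set $E$ of exponent vectors of total degree $d$, put
\[
q_E=x_1\cdots x_m+\sum_{e\in E}\ \prod_{i=1}^mx_i^{d-e_i}.
\]

\begin{lemma}\label{lclosed}
Let $p$ be a form of degree $d$, and let $E\subseteq\supp p$ have the same linear span as $\supp p$. Every $w$ admissible for $p+q_E$ is orthogonal to $\supp(p+q_E)$. Moreover, the orbit of $p+q_E$ is closed.
\end{lemma}

\begin{proof}
The three degrees $d<m<d(m-1)$ are distinct, so no terms cancel. For $e\in E$, admissibility gives both $\langle w,e\rangle\ge0$ and $-\langle w,e\rangle\ge0$. This proves the first assertion. Thus $(p+q_E)_w=p+q_E$ for every admissible $w$. The second assertion follows from Lemma~\ref{ldiag} and (F4).
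\end{proof}

\begin{proof}[Proof of Theorem~\ref{tstable}]
(a) Let $g(x_1,\dots,x_k)$ have degree at most $d$, where $d\ge2$, and let $f\ne0$ be a Newton degeneration of $g$. Choose $a\in\Z^k$ and $b\in\Z$ such that $\langle a,e\rangle\ge b$ on $\supp g$, with equality exactly on $\supp f$. Let $\tilde g$ and $\tilde f$ be the homogenizations to degree $d$ by a variable $x_0$. Add further variables, at least one, so that the total number $m$ exceeds $d$. Let $y$ be one of the added variables.

Give $x_0$ the weight $-b$, and give $x_i$ the weight $da_i-b$. Give the added variables other than $y$ the weight $0$, and choose the weight of $y$ so that the weights sum to zero. The term of $\tilde g$ coming from $e\in\supp g$ then has weight $d(\langle a,e\rangle-b)$.

Choose a basis $E\subseteq\supp\tilde f$ of the linear span of $\supp\tilde f$. All terms of $q_E$ have weight zero. So these weights drive $\tilde g+q_E$ to $\tilde f+q_E$, whose orbit is closed by Lemma~\ref{lclosed}.

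Since $|E|\le m$, the family $\tilde g+q_E$ is in $\vp$ whenever the family $g$ is. Every term of $q_E$ is divisible by $y$. Hence setting $y=0$ and $x_0=1$ in $\tilde f+q_E$ gives $f$. This proves the first statement. The equivalence follows, because $\vp$ is closed under linear projections and $\svp\subseteq\nvp$ by \cite[Theorem 1]{GMQ}.

(b) Use the $m=2n+1$ variables $x_0,\dots,x_n,y_1,\dots,y_n$, and let $d=3$. Put
\[
p=x_0^3+\sum_{i=1}^nx_0x_iy_i+\sum_{i=1}^{n-1}x_i^2y_{i+1},\qquad E=\supp p,\qquad h_n=p+x_1^3+q_E .
\]
By Lemma~\ref{lclosed}, the admissible vectors for $h_n$ are exactly those given by
\[
w(x_0)=0,\qquad w(x_i)=2^{i-1}r,\qquad w(y_i)=-2^{i-1}r\qquad(i\in[n]),
\]
for an integer $r\ge0$. For $r>0$ the limit is $p+q_E$, whose orbit is closed.

This orbit does not contain $h_n$. Indeed, a linear change of variables taking $p+q_E$ to $h_n$ would preserve the product of all the variables. It would therefore only permute and rescale the variables, and so preserve the number of terms. But $h_n$ has one more term than $p+q_E$.

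Now let $\sigma(t)$ be a one-parameter subgroup driving $h_n$ into the closed orbit. Factor it as in Lemma~\ref{ldiag}. If $r=0$, the limit would lie in the orbit of $h_n$; hence $r\ge1$. By uniqueness of elementary divisors over $\F[[t]]$, the weights of $\sigma$ are the entries of $w$. One of them is $2^{n-1}r\ge2^{n-1}$.
\end{proof}

\end{document}
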